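\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[a4paper,centering,textwidth=145mm,textheight=205mm]{geometry}

\newcommand{\Symd}{\operatorname{Symd}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Prp}{\operatorname{Prp}}
\newcommand{\Trp}{\operatorname{Trp}}
\newcommand{\Srp}{\operatorname{Srp}}
\newcommand{\Nrp}{\operatorname{Nrp}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Srd}{\operatorname{Srd}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tJ}{\widetilde{J}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
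\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}

\title[Symplectic involutions with the same Pfister invariants]{Symplectic involutions of degree~8 with the same Pfister invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In characteristic~$2$, Tignol has attached a $3$-fold and a $5$-fold Pfister form to each symplectic involution of degree~$8$, and has determined when they are hyperbolic. We show that these forms classify the algebras with involution up to triality. Two triality steps always suffice, this bound is optimal, and a single step leads to an algebra of index at most~$2$. In arbitrary characteristic, we show that the $3$-fold form alone classifies them up to twists along symmetric quadratic subalgebras.
\end{abstract}

\maketitle

Except in the last section, $(A,\sigma)$ and $(A',\sigma')$ are central simple algebras of degree~$8$ with symplectic involution over a field $F$, and $\Fb$ is an algebraic closure of $F$. The reduced Pfaffian polynomial of an element $x$ of $\Symd(\sigma)=\{a+\sigma(a)\mid a\in A\}$ is written
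\[
\Prp_{\sigma,x}(X)=X^4-\Trp_\sigma(x)X^3+\Srp_\sigma(x)X^2-U_\sigma(x)X+\Nrp_\sigma(x).
\]
Suppose the characteristic is~$2$. Tignol \cite[Th.~0.1]{Tig} proves that the Witt class of $\Srp_\sigma$ is $[1,1]+\pi_3(\sigma)+\pi_5(\sigma)$ for a unique $3$-fold Pfister form $\pi_3(\sigma)$ and a unique $5$-fold Pfister form $\pi_5(\sigma)$, which is a multiple of $\pi_3(\sigma)$. The first is hyperbolic exactly when $(A,\sigma)$ is a tensor product of quaternion algebras with involution. The second is hyperbolic exactly when some $x\in\Symd(\sigma)\setminus F$ satisfies $x^2\in F$. We determine here when two algebras with involution have the same forms, hyperbolic or not.

Let $(\sigma,f)$ be a quadratic pair of trivial discriminant on $A$. Its Clifford algebra, with the canonical involution, is a product of two algebras of degree~$8$ with symplectic involution \cite[(8.10), (8.12)]{BoI}. The factors obtained as $f$ varies will be called the \emph{neighbours} of $(A,\sigma)$. We also consider
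\[
\fL(\sigma)=(\ker\Trp_\sigma)/F\qquad\text{and}\qquad J(\sigma)=F\oplus\fL(\sigma).
\]
The commutator makes $\fL(\sigma)$ a Lie algebra of dimension~$26$. We shall see that the cubic resolvent of $\Prp_{\sigma,x}$ makes $J(\sigma)$ an Albert algebra.

\begin{theo}\label{th:main}
If the characteristic of $F$ is~$2$, the following conditions are equivalent:
\begin{enumerate}
\item[\emph{(a)}] $\pi_3(\sigma)\simeq\pi_3(\sigma')$ and $\pi_5(\sigma)\simeq\pi_5(\sigma')$, that is, $\Srp_\sigma\simeq\Srp_{\sigma'}$;
\item[\emph{(b)}] the Albert algebras $J(\sigma)$ and $J(\sigma')$ are isomorphic;
\item[\emph{(c)}] the Lie algebras $\fL(\sigma)$ and $\fL(\sigma')$ are isomorphic;
\item[\emph{(d)}] $(A,\sigma)$ and $(A',\sigma')$ have a common neighbour.
\end{enumerate}
Moreover, being a neighbour is a symmetric relation which preserves $\pi_3$ and $\pi_5$, and
\begin{enumerate}
\item[\emph{(i)}] every $(A,\sigma)$ has a neighbour of index at most~$2$;
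\item[\emph{(ii)}] $\pi_3(\sigma)$ is hyperbolic if and only if $(A,\sigma)$ has a split neighbour;
\item[\emph{(iii)}] $\pi_5(\sigma)$ is hyperbolic if and only if $(A,\sigma)$ has an isotropic neighbour.
\end{enumerate}
\end{theo}

The form $\pi_3(\sigma)$ exists in every characteristic: it is the discriminant Pfister form of Becher, Grenier-Boley and Tignol \cite{BGBT2}. To describe what it determines by itself, let $K\subset\Symd(\sigma)$ be a quadratic \'etale algebra over which $A$ is free. Then $A=A_0\oplus A_1$, where $A_0$ is the centralizer of $K$ and $A_1=\{a\mid ak=\overline ka\text{ for all }k\in K\}$. For $c\in F^\times$, multiply the product of any two elements of $A_1$ by $c$, leaving the other products and the map $\sigma$ unchanged. We call the result the \emph{twist} of $(A,\sigma)$ by $(K,c)$. It is isomorphic to $(A,\sigma)$ over $F(\sqrt c)$, so it is again of degree~$8$ and symplectic.

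\begin{theo}\label{th:twist}
Over an arbitrary field, $\pi_3(\sigma)\simeq\pi_3(\sigma')$ if and only if $(A',\sigma')$ is obtained from $(A,\sigma)$, up to isomorphism, by a sequence of twists. Twelve twists then suffice. Every $(A,\sigma)$ is brought to index at most~$2$ by three twists.
\end{theo}

The theorems are proved in Sections~\ref{sec:main} and~\ref{sec:twist}. Example~\ref{ex:sharp} shows that (d) cannot be replaced by ``isomorphic or neighbours'', even when $A=A'$. The number three in Theorem~\ref{th:twist} is also optimal; we make no such claim for the number twelve.

One can see at once which invariants occur. If $\sigma$ is adjoint to the hermitian form $\langle1,u_1,u_2,u_3\rangle$ over a quaternion algebra $Q$ with norm form $n_Q$, then by \cite[Prop.~8.6]{BGBT2} and \cite[Ex.~3.3]{Tig}
\begin{equation}\label{eq:ind2}
\pi_3=\langle1,-u_1u_2u_3\rangle n_Q\qquad\text{and, in characteristic~$2$,}\qquad\pi_5=\langle1,u_1,u_2,u_3\rangle\pi_3 .
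\end{equation}
Every pair formed by a $3$-fold Pfister form and a $5$-fold Pfister multiple has this shape. In characteristic~$2$, the classes for the relation~(d) are therefore in bijection with these pairs.

The vanishing criterion for $\pi_3$ is due to Garibaldi, Parimala and Tignol \cite{GPT} in characteristic different from~$2$, and to \cite{BGBT2} in general. For triality of quadratic pairs in characteristic~$2$, see Dolphin and Qu\'eguiner-Mathieu \cite{DQ}; assertion~(ii) parallels their decomposability criterion and \cite[(42.11)]{BoI}. Our proofs of (ii) and (iii) start from Tignol's criteria. The group theory behind (b)$\Leftrightarrow$(d) is classical: in characteristic~$2$ the group $F_4$ has Chevalley's special isogeny, contains a subgroup of type $C_4$, and acts on the simple Lie algebra of type $D_4$ (Steinberg \cite{St}). The invariance of $\pi_3$ under twists is close to the construction of the descent invariants of Barry \cite{Barry} and of Qu\'eguiner-Mathieu and Tignol \cite{QT}; the point of Theorem~\ref{th:twist} is the converse.

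The last section answers the same question for unitary involutions of degree~$4$.

\section{The cubic resolvent}\label{sec:res}

We first recall some facts valid in any characteristic, from \cite[Th.~6.10, Th.~7.4]{BGBT1} and \cite[\S2]{Tig}. There is a biquadratic \'etale algebra $L\subset\Symd(\sigma)$ over which $A$ is free. Let $\alpha_1,\alpha_2,\alpha_3$ be the nontrivial elements of its Galois group, let $L_i$ be the algebra fixed by $\alpha_i$, and put
\[
W_i=\{w\in\Symd(\sigma)\mid w\ell=\alpha_i(\ell)w\text{ for all }\ell\in L\}.
\]
One may choose $L$ so that $L_1$ is any given $K$ as in the definition of twists. We have $\Symd(\sigma)=L\oplus W_1\oplus W_2\oplus W_3$, with $\dim W_i=8$ and $\Trp_\sigma(W_i)=0$.

Over $\Fb$ there is the following \emph{matrix model}. The algebra is $M_4(Q)$ with $Q=M_2(\Fb)$. The space $\Symd(\sigma)$ consists of the matrices $(x_{ij})$ with $x_{ji}=\overline{x_{ij}}$ and with scalar diagonal entries $x_1,\dots,x_4$, and $L$ is its diagonal part. The spaces $W_1$, $W_2$, $W_3$ are parametrized by $(x_{12},x_{34})$, $(x_{13},x_{24})$, $(x_{14},x_{23})$ respectively. We write $t_Q$ and $n_Q$ for the trace and norm of $Q$.

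The next lemma is a version of the refinement of Rowen's theorem proved in \cite{BGBT1}. We include a short proof.

\begin{lemm}\label{lem:Z}
If $F$ is infinite, there is an element $v\in A$ commuting with $L$ such that $t=v+\sigma(v)$ and $n=v\sigma(v)$ lie in $F$ and $t^2\neq4n$. Thus $F[v]$ is a quadratic \'etale algebra on which $\sigma$ acts nontrivially.
\end{lemm}

\begin{proof}
Let $v=(w_1w_2)^2$ with $w_i\in W_i$. In the matrix model, $v$ is diagonal with entries
\[
x_{12}x_{24}x_{43}x_{31},\quad x_{21}x_{13}x_{34}x_{42},\quad x_{34}x_{42}x_{21}x_{13},\quad x_{43}x_{31}x_{12}x_{24}.
\]
These have the same trace $t$ and the same norm $n$, so $v+\sigma(v)$ and $v\sigma(v)$ are central. Taking $x_{24}=x_{34}=x_{13}=1$ shows that the polynomial function $t^2-4n$ on $W_1\times W_2$ is nonzero. It therefore has a nonzero value at a rational point.
\end{proof}

From here to the end of Section~\ref{sec:main}, the characteristic is~$2$. Write $S=\Srp_\sigma$ and $U=U_\sigma$, let $b$ be the polar form of $S$, and put $x*y=xy+yx$. By \cite[Prop.~2.1, Prop.~3.1]{Tig}, the above decomposition of $\Symd(\sigma)$ is orthogonal, $S$ is nonsingular on each $W_i$, and
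\begin{equation}\label{eq:comp}
w_1*w_2\in W_3,\qquad S(w_1*w_2)=S(w_1)S(w_2)\qquad\text{for $w_1\in W_1$, $w_2\in W_2$.}
\end{equation}

For $x,y\in\Symd(\sigma)$ we have $x*y=xy+\sigma(xy)$, hence $\Trp_\sigma(x*y)=\Trd_A(xy)=0$ by \cite[Lemme~1.1]{Tig}. So $\fL(\sigma)$ is a Lie algebra under $*$. If $\Trp_\sigma(x)=0$ and $c\in F$, the polynomials $\Prp_{\sigma,x}(X+c)$ and $\Prp_{\sigma,x}(X)$ differ by a constant. Hence $S$ and $U$ are defined on $\fL(\sigma)$. We equip $J(\sigma)$ with the base point $(1,0)$ and the cubic form
\[
N(\lambda,x)=\lambda^3+S(x)\lambda+U(x).
\]

Our reference for Albert algebras is \cite{GPR}. Such an algebra is determined by its norm and unit, and its isomorphisms are the linear bijections preserving both. For an octonion algebra $O$ and $\Gamma=\diag(\gamma_1,\gamma_2,\gamma_3)$, the reduced Albert algebra $\Her_3(O,\Gamma)$ is $F^3\oplus O^3$, with unit $(1,1,1;0,0,0)$ and norm
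\[
\eta_1\eta_2\eta_3+\gamma_2\gamma_3\eta_1n_O(c_1)+\gamma_3\gamma_1\eta_2n_O(c_2)+\gamma_1\gamma_2\eta_3n_O(c_3)+\gamma_1\gamma_2\gamma_3t_O\bigl((c_1c_2)c_3\bigr).
\]
Reduced Albert algebras are classified by the two Pfister forms $n_O$ and $\langle1,\gamma_2\gamma_3,\gamma_3\gamma_1,\gamma_1\gamma_2\rangle n_O$. This theorem, which goes back to Springer, holds in every characteristic: see \cite{Pet} or \cite{GPR}.

\begin{prop}\label{prop:albert}
With the norm $N$ and the unit $(1,0)$, the space $J(\sigma)$ is a reduced Albert algebra whose Pfister forms are $\pi_3(\sigma)$ and $\pi_5(\sigma)$.
\end{prop}

\begin{proof}
Let $x=\ell+w_1+w_2+w_3$ with $\ell\in L$, $\Trp_\sigma(\ell)=0$ and $w_i\in W_i$. Put $\xi_i=\ell+\alpha_i(\ell)$. In the matrix model $\xi_i$ is the scalar $x_1+x_{i+1}$. Thus $\ell\mapsto(\xi_1,\xi_2,\xi_3)$ identifies $(L\cap\ker\Trp_\sigma)/F$ with the plane $\xi_1+\xi_2+\xi_3=0$ in $F^3$. Since $\sum x_i=0$, the second and third elementary symmetric functions of the $x_i$ equal those of the $\xi_i$. By expansion of the Pfaffian, $U(x)$ is the sum over $i<j<k$ of the principal minors
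\[
x_ix_jx_k+x_in_Q(x_{jk})+x_jn_Q(x_{ik})+x_kn_Q(x_{ij})+t_Q(x_{ij}x_{jk}x_{ki}).
\]
We have $S(w_1)=n_Q(x_{12})+n_Q(x_{34})$, and likewise for $w_2$ and $w_3$. The entries of $w_1*w_2$ in positions $(1,4)$ and $(2,3)$ are $x_{12}x_{24}+x_{13}x_{34}$ and $x_{21}x_{13}+x_{24}x_{43}$. So the four traces above add up to $b(w_1*w_2,w_3)$, and
\begin{equation}\label{eq:SU}
\begin{split}
S(x)&=\xi_1\xi_2+\xi_1\xi_3+\xi_2\xi_3+\textstyle\sum_iS(w_i),\\
U(x)&=\xi_1\xi_2\xi_3+\textstyle\sum_i\xi_iS(w_i)+b(w_1*w_2,w_3).
\end{split}
\end{equation}
The coordinates $\eta_i=\lambda+\xi_i$ identify $J(\sigma)$ with $F^3\oplus W_1\oplus W_2\oplus W_3$, and give
\[
N=\eta_1\eta_2\eta_3+\textstyle\sum_i\eta_iS(w_i)+b(w_1*w_2,w_3).
\]

We now apply Kaplansky's device to the composition~\eqref{eq:comp}; compare \cite[\S3]{Als}. Choose $y_i\in W_i$ with $a_i=S(y_i)\neq0$ for $i=1,2$. The maps $w_1\mapsto c_1=w_1*y_2$ and $w_2\mapsto c_2=y_1*w_2$ are similitudes onto $W_3$. The rule $c_1c_2=w_1*w_2$ makes $W_3$ an algebra $O$ with unit $y_1*y_2$ and with multiplicative nonsingular form $n_O=(a_1a_2)^{-1}S$, that is, an octonion algebra. Let $c_3$ be the conjugate of $w_3$ in $O$. Then
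\[
N=\eta_1\eta_2\eta_3+a_1\eta_1n_O(c_1)+a_2\eta_2n_O(c_2)+a_1a_2\eta_3n_O(c_3)+a_1a_2t_O\bigl((c_1c_2)c_3\bigr),
\]
which is the norm of $\Her_3(O,\diag(a_2,a_1,1))$. Finally, \cite[Cor.~3.2]{Tig} gives $\pi_3(\sigma)\simeq n_O$ and $\pi_5(\sigma)\simeq\langle1,a_1,a_2,a_1a_2\rangle n_O$.
\end{proof}

\begin{coro}\label{cor:abc}
Conditions \emph{(a)}, \emph{(b)} and \emph{(c)} of Theorem~\ref{th:main} are equivalent.
\end{coro}

\begin{proof}
The classification of reduced Albert algebras gives (a)$\Leftrightarrow$(b). Since $\fL(\sigma)$ is the kernel of the trace of $J(\sigma)$, condition~(b) means that some linear bijection $\fL(\sigma)\to\fL(\sigma')$ preserves $S$ and $U$. Let $U(x,y,z)$ be the full polarization of $U$. We claim that on $\fL(\sigma)$
\[
\det(X-\operatorname{ad}x)=X^2\bigl(X^3+S(x)X+U(x)\bigr)^8\qquad\text{and}\qquad b(x*y,z)=U(x,y,z).
\]
It suffices to check this over $\Fb$ for the dense set of $x$ with separable Pfaffian polynomial. For such an $x$ we may take $L=\Fb[x]$. Then $\operatorname{ad}x$ vanishes on $L$ and is multiplication by $\xi_i$ on $W_i$, which proves the first identity. The polarization of $\xi_1\xi_2\xi_3$ is the determinant, and so it vanishes on a plane. By~\eqref{eq:SU}, both sides of the second identity are therefore $\sum\xi_ib(y_i,z_i)$, where $y_i,z_i$ are the components in $W_i$.

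The first identity shows that the bracket determines $S$ and $U$. The second gives the converse, since $b$ is nondegenerate on $\fL(\sigma)$ by~\eqref{eq:SU}.
\end{proof}

\section{Orthogonal idempotents}\label{sec:idem}

An element $e$ of an Albert algebra is a \emph{primitive idempotent} if it has trace~$1$ and adjoint $e^\sharp=0$. A \emph{frame} is an ordered triple of orthogonal primitive idempotents with sum~$1$. Two orthogonal primitive idempotents $e,e'$ give a frame $(e,e',1-e-e')$. We use the following facts, valid in every characteristic; see \cite{ALM}, \cite[\S\S2--3]{Als} and \cite{GPR}.
\begin{itemize}
\item The automorphism group scheme of an Albert algebra is smooth and simple of type $F_4$. The nonzero weights of the algebra are the short roots, each with multiplicity one.
\item Over $\Fb$, each primitive idempotent belongs to a frame, and the group is transitive on frames.
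\item The scheme-theoretic stabilizer of the standard frame of the split algebra is the split group $\operatorname{Spin}_8$.
\end{itemize}

Let $q_s$ be the hyperbolic quadratic form of dimension~$8$, and let $(A_s,\sigma_s)$ be adjoint to its polar form. Put
\[
D=\operatorname{PGO}^+(q_s)\ \subset\ H=\Aut(A_s,\sigma_s)=\operatorname{PGSp}_8,\qquad J_s=J(\sigma_s),\qquad G=\Aut(J_s).
\]
Let $T\subset D$ be the diagonal torus. The roots of $D$ are the $\pm\varepsilon_i\pm\varepsilon_j$ with $i<j$, and $H$ has the additional roots $\pm2\varepsilon_i$. The construction of $J(\sigma)$ is functorial, so it gives a homomorphism $H\to G$.

\begin{lemm}
The homomorphism $H\to G$ is a closed immersion.
\end{lemm}

\begin{proof}
The nonzero weights of $T$ on $J_s$ are the $\pm\varepsilon_i\pm\varepsilon_j$. They generate the character group, so the kernel meets $T$ trivially. Its Lie algebra is thus an ideal which is a sum of root spaces. If it contained a root vector $X_r$, it would contain $[X_r,X_{-r}]\in\Lie T$. This element is nonzero, since in type $C_4$ every coroot takes the value~$1$ on some root. Hence the kernel is \'etale. Being normal, it is central, so it lies in $T$ and is trivial.
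\end{proof}

We regard $H$ as a subgroup of $G$. Then $T$ is a split maximal torus of $G$, and the short roots of $G$ are the roots of $D$. The long roots form three orbits under the Weyl group of $D$. These are $\Phi_1=\{\pm2\varepsilon_i\}$, and the sets $\Phi_2$, $\Phi_3$ of the $\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3\pm\varepsilon_4$ with an even, respectively odd, number of minus signs.

Let $\varphi\colon G\to\tG$ be the special isogeny \cite[\S7.1]{CGP}. It is purely inseparable, and $\tG$ is split of type $F_4$. It maps the long root groups isomorphically onto the short root groups, and the short root groups onto the long ones. Write $\tG=\Aut(\tJ_s)$ for a second copy $\tJ_s$ of the split Albert algebra, and let $G$ act on $\tJ_s$ through $\varphi$. The nonzero weights of $T$ on $\tJ_s$ are the \emph{long} roots of $G$. By conjugacy of split maximal tori, the zero weight space is spanned by a frame $(e_1,e_2,e_3)$.

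\begin{lemm}\label{lem:stab}
For a suitable numbering, the scheme-theoretic stabilizers in $G$ of $e_1$ and of the frame $(e_1,e_2,e_3)$ are $H$ and $D$.
\end{lemm}

\begin{proof}
The root group of a root $r$ moves $e_i$ by a sum of vectors whose weights are positive multiples of $r$. If $r$ is short there are no such weights, so $D$ fixes the frame. It therefore preserves the three off-diagonal Peirce spaces. Number the frame so that the Peirce space of $\{e_j,e_k\}$ has weights $\Phi_i$, where $\{i,j,k\}=\{1,2,3\}$.

If $r$ is long, its root group acts by $e_i\mapsto e_i+\lambda X_re_i$. A derivation sends $e_i$ into the sum of the Peirce spaces of $\{e_i,e_j\}$ and $\{e_i,e_k\}$. Hence $X_re_i=0$ for $r\in\Phi_i$, and $H$ fixes $e_1$. The stabilizer $\operatorname{Spin}_8$ of the frame in $\tG$ contains $\varphi(D)$, so its roots are the long roots of $\tG$. Thus for $r\in\Phi_i$ the vector $X_r$ does not kill the whole frame. Since it kills $e_i$ and $1$, it kills neither $e_j$ nor $e_k$.

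The two stabilizers therefore contain $H$ and $D$ and have the same Lie algebras as these groups. So they are smooth, with identity components $H$ and $D$. The second stabilizer is $\varphi^{-1}(\operatorname{Spin}_8)$, which is connected. The first is connected because $H$ has no outer automorphism and its centralizer lies in $T$.
\end{proof}

The Weyl group of $G$ permutes the $\Phi_i$ transitively. For $i=2,3$, choose $n_i\in G(F)$ normalizing $T$ and taking $\Phi_1$ to $\Phi_i$. It permutes the frame, so it normalizes $D$, and $n_ie_1=e_i$. Define an automorphism $\theta_i$ of $D$ by $\theta_i(d)=n_i^{-1}dn_i$.

\begin{lemm}\label{lem:spin}
The two factors of the even Clifford algebra $C_0(q_s)$, with their involutions and their action of $D$, are isomorphic to $(A_s,\sigma_s)$ with $D$ acting through $\theta_2$ and $\theta_3$.
\end{lemm}

\begin{proof}
Lift $\theta_i$ to the simply connected cover of $D$ and compose it with the vector representation. The result is irreducible with weights $\frac12\Phi_i$. For $i=2,3$ we thus obtain the two half-spin representations, whose endomorphism algebras are the factors of $C_0(q_s)$. The involutions correspond because an absolutely irreducible representation has at most one invariant bilinear form up to scalars.
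\end{proof}

Now let $J$ be an Albert algebra over $F$, and let $P$ be the $G$-torsor of isomorphisms $J_s\to J$. Let $\tJ=P\times^G\tJ_s$ be the associated form of $\tJ_s$. The group $\Aut(J)$ acts on $\tJ$, and over $\Fb$ it is transitive on frames. For a primitive idempotent $e\in\tJ$, the scheme $P_e=\{p\in P\mid p(e_1)=e\}$ is an $H$-torsor, by transitivity and Lemma~\ref{lem:stab}. It defines an algebra $(A_e,\sigma_e)$ of degree~$8$ with symplectic involution. Its isomorphism class depends only on the orbit of $e$ under $\Aut(J)(F)$.

\begin{prop}\label{prop:dict}
We have $J(\sigma)\simeq J$ if and only if $(A,\sigma)\simeq(A_e,\sigma_e)$ for some primitive idempotent $e\in\tJ$. The Clifford algebras of the quadratic pairs $(\sigma_e,f)$ of trivial discriminant are the products
\[
(A_{e'},\sigma_{e'})\times(A_{e''},\sigma_{e''}),\qquad\text{where $(e,e',e'')$ is a frame of $\tJ$.}
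\]
In particular, being a neighbour is a symmetric relation, and it preserves $J(\sigma)$.
\end{prop}

\begin{proof}
The $G$-torsor induced by the $H$-torsor of $(A,\sigma)$ is the torsor of $J(\sigma)$. So $J(\sigma)\simeq J$ exactly when that $H$-torsor embeds equivariantly in $P$. On an $H$-subtorsor of $P$ the map $p\mapsto p(e_1)$ is constant. Hence these subtorsors are the $P_e$, which proves the first assertion.

In the same way, the $D$-subtorsors $R\subset P_e$ correspond to the frames $(e,e',e'')$. By \cite[\S29.F]{BoI}, they also correspond to the quadratic pairs $(\sigma_e,f)$ together with an identification of the centre of the Clifford algebra with $F\times F$. By Lemma~\ref{lem:spin}, the factors of this Clifford algebra are defined by the $H$-torsors induced from $R$ along $\theta_2$ and $\theta_3$. These torsors are $P_{e'}$ and $P_{e''}$. Indeed, $p\mapsto pn_2$ and $p\mapsto pn_3$ map $R$ into $P_{e'}$ and $P_{e''}$, and $(pd)n_i=(pn_i)\theta_i(d)$.
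\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

Over a finite field there is only one $(A,\sigma)$ up to isomorphism, and the theorem is clear. We assume that $F$ is infinite. By Proposition~\ref{prop:dict} and Corollary~\ref{cor:abc}, neighbours have the same $\pi_3$ and $\pi_5$, and (d) implies (a), (b) and (c). Here is the converse.

\begin{prop}
If $J(\sigma)\simeq J(\sigma')$, then $(A,\sigma)$ and $(A',\sigma')$ have a common neighbour.
\end{prop}

\begin{proof}
Let $J=J(\sigma)$. By Proposition~\ref{prop:dict}, the two algebras with involution come from primitive idempotents $e,e'\in\tJ$. Let $\Tr(\,,\,)$ be the bilinear trace of $\tJ$. The condition $\Tr(e,ge')\neq1$ defines an open subset of $\Aut(J)$. It is nonempty, since over $\Fb$ we can make $ge'$ orthogonal to $e$. The rational points of a connected reductive group over an infinite field are dense \cite[Cor.~18.3]{Borel}. We may therefore assume $\Tr(e,e')\neq1$.

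Let $e\times e'=(e+e')^\sharp-e^\sharp-e'^\sharp$, and put
\[
e''=\bigl(1-\Tr(e,e')\bigr)^{-1}\,e\times e'\ \in\tJ.
\]
Over $\Fb$, represent $\tJ$ by hermitian octonion matrices, with $e=\diag(1,0,0)$. If $e'$ has diagonal $(\eta_1,\eta_2,\eta_3)$ and entry $c$ in position $(2,3)$, then
\[
e\times e'=\begin{pmatrix}0&0&0\\0&\eta_3&-c\\0&-\overline c&\eta_2\end{pmatrix}.
\]
Its trace is $1-\eta_1=1-\Tr(e,e')$. Its adjoint vanishes, because $\eta_2\eta_3-c\overline c$ is an entry of $e'^\sharp=0$. So $e''$ is a primitive idempotent orthogonal to $e$. By symmetry it is also orthogonal to $e'$. Proposition~\ref{prop:dict} shows that $(A_{e''},\sigma_{e''})$ is a common neighbour.
\end{proof}

\begin{exam}\label{ex:sharp}
Two neighbours with isomorphic underlying algebras are isomorphic as algebras with involution. Indeed, let them come from the members $e,e'$ of a frame $(e,e',e'')$. The relation $[A_e]+[A_{e'}]+[A_{e''}]=0$ of \cite[(9.14)]{BoI} shows that $A_{e''}$ is split. The two neighbours are then the factors of the even Clifford algebra of a quadratic form, and conjugation by an anisotropic vector exchanges them.

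Now let $Q$ be a quaternion division algebra over a field $k$ of characteristic~$2$, and let $F=k(u_1,u_2)$ be a rational function field. The hermitian forms $\langle1,1,1,1\rangle$ and $\langle1,u_1,u_2,u_1u_2\rangle$ give two involutions on $M_4(Q_F)$. By~\eqref{eq:ind2}, both have hyperbolic $\pi_3$ and $\pi_5$. The first involution is hyperbolic and the second is anisotropic, so they are neither isomorphic nor neighbours.
\end{exam}

To prove (i) and (iii) we use the description of quadratic pairs over a splitting field \cite[\S\S5, 8]{BoI}. There $A=\End V=V\otimes V$, where $(u\otimes w)(v)=u\,b_q(w,v)$, $\sigma(u\otimes w)=w\otimes u$ and $f(u\otimes u)=q(u)$, for a quadratic form $q$ with polar form $b_q$. The Clifford algebra $C(A,\sigma,f)$ becomes $C_0(q)$. The canonical linear map $\kappa\colon A\to C(A,\sigma,f)$, which agrees with $f$ on $\Sym(\sigma)$, becomes $u\otimes w\mapsto uw$. If $V=Y\oplus Y'$ and $q$ vanishes on $Y$ and $Y'$, then
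\[
C_0(q)=\End(\Lambda^{\mathrm{even}}Y)\times\End(\Lambda^{\mathrm{odd}}Y),
\]
where $Y$ acts by exterior multiplication and $Y'$ by contraction.

\begin{prop}
Every $(A,\sigma)$ has a neighbour of index at most~$2$.
\end{prop}

\begin{proof}
With $v$ and $t$ as in Lemma~\ref{lem:Z}, put $z=v/t$. Then $z+\sigma(z)=1$ and $z^2+z\in F$. The map $f(s)=\Trd_A(zs)$ defines a quadratic pair $(\sigma,f)$. Over a separable closure, $q(u)=b_q(u,zu)$ vanishes on the two eigenspaces $Y$ and $Y'$ of $z$. These are complementary, so each has dimension~$4$.

The product of a basis of $Y$ and the product of a basis of $Y'$ lie in the factor $\End(\Lambda^{\mathrm{even}}Y)$. They have images $\Lambda^4Y$ and $\Lambda^0Y$, so they generate a right ideal of reduced dimension~$2$ in that factor. Each Galois automorphism acts through a semilinear similitude of $q$ commuting with $z$. It therefore preserves $\{Y,Y'\}$, and hence this ideal. So the factor and the ideal are defined over $F$. Thus the discriminant is trivial, and one factor of $C(A,\sigma,f)$ has index at most~$2$.
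\end{proof}

\begin{prop}
The form $\pi_3(\sigma)$ is hyperbolic if and only if $(A,\sigma)$ has a split neighbour.
\end{prop}

\begin{proof}
The condition is sufficient by~\eqref{eq:ind2}. Conversely, if $\pi_3(\sigma)$ is hyperbolic, then $(A,\sigma)$ is a tensor product of three quaternion algebras with their canonical involutions \cite[Prop.~3.4]{Tig}. It is thus the Clifford algebra of a nonsingular form $q'$ of dimension~$6$, with the involution fixing the vectors. Choose $a\in F$ so that $q=[1,a]\perp q'$ has trivial discriminant, and choose $u$ in the first summand with $q(u)=1$. The map $w\mapsto uw$ induces a homomorphism of algebras with involution from $(A,\sigma)$ to each factor of $C_0(q)$. It is bijective, by simplicity and dimension. Hence $(A,\sigma)$ and the split algebra are neighbours.
\end{proof}

\begin{prop}
The form $\pi_5(\sigma)$ is hyperbolic if and only if $(A,\sigma)$ has an isotropic neighbour.
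\end{prop}

\begin{proof}
An isotropic involution has hyperbolic $\pi_5$ by \cite[Lemme~3.6]{Tig}, so the condition is sufficient. For the converse we use the following remark twice:
\begin{itemize}
\item[$(*)$] Let $a$ lie in a central simple $F$-algebra of degree~$8$, and let $\lambda\in\Fb$. If $a+\lambda$ has square zero and rank~$2$, then $\lambda\in F$.
\end{itemize}
Otherwise $F[a]$ would be a quadratic field, over which the algebra is free, and the rank would be~$4$.

Suppose $\pi_5(\sigma)$ is hyperbolic. By \cite[Prop.~3.7]{Tig} there is $x\in\Symd(\sigma)\setminus F$ with $x^2=c\in F$. The element $\nu=x+\sqrt c$ is a nonzero alternating tensor of square zero, so it has rank $2$ or~$4$. We may assume the rank is~$4$. Indeed, if it is~$2$, then $(*)$ shows that $\nu A$ is an isotropic right ideal of reduced dimension~$2$. Then $\sigma$ is adjoint to the sum of a hyperbolic plane and a form $\langle a_1,a_2\rangle$ over a quaternion algebra. Using a hyperbolic basis of the plane, we replace $x$ by the matrix with diagonal blocks
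$\bigl(\begin{smallmatrix}0&a_1a_2\\1&0\end{smallmatrix}\bigr)$ and
$\bigl(\begin{smallmatrix}0&a_2\\a_1&0\end{smallmatrix}\bigr)$.

The image $Y\subset V$ of $\nu$ is now a Lagrangian subspace. For any quadratic pair $(\sigma,f)$ and any $s\in\Sym(\sigma)$ we have $f(xs+sx)=\Trd_A(xs)=0$, hence
\[
f(\nu s\nu)=f(xsx)+cf(s).
\]
The tensors $u\otimes u$ span $\Sym(\sigma)$ over $\Fb$. So the equations $f(xsx)=cf(s)$ say exactly that $q$ vanishes on $Y$. Together with the conditions $f(a+\sigma(a))=\Trd_A(a)$, they form an affine-linear system for $f$ with coefficients in $F$. It has a solution over $\Fb$, and hence a solution $f$ over $F$. Every $F$-automorphism of $\Fb$ fixes $\nu$, so it preserves the factor of $C_0(q)$ containing the product of a basis of $Y$. The discriminant of $(\sigma,f)$ is therefore trivial. Let $(C_+,\sigma_+)$ be the neighbour which becomes $\End(\Lambda^{\mathrm{even}}Y)$ over $\Fb$.

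Write $x=y+\sigma(y)$ with $y\in A$. Choose a basis $u_1,\dots,u_4$ of $Y$ such that $\nu=y_1+\sigma(y_1)$ with $y_1=u_1\otimes u_2+u_3\otimes u_4$. Let $(u_i')$ be the dual basis of a totally singular complement $Y'$, and let $y_2=\sum u_i\otimes u_i'$, so that $y_2+\sigma(y_2)=1$. Then $y+y_1+\sqrt c\,y_2$ is symmetric, so its image under $\kappa$ is a scalar $\lambda\in\Fb$. Moreover $\kappa(y_2)$ acts on $\Lambda^kY$ as multiplication by $k$, and so it vanishes on $\Lambda^{\mathrm{even}}Y$.

Let $y_+$ be the component of $\kappa(y)$ in $C_+$. It follows that $y_++\lambda$ is exterior multiplication by $u_1\wedge u_2+u_3\wedge u_4$. This operator is $\sigma_+$-symmetric, of square zero and of rank~$2$. By $(*)$ it lies in $C_+$, so $\sigma_+$ is isotropic.
\end{proof}

\section{Proof of Theorem~\ref{th:twist}}\label{sec:twist}

The characteristic is now arbitrary, and again we may assume $F$ infinite. We recall the description of $\pi_3(\sigma)$ in \cite{BGBT2}. For any $L$ as in Section~\ref{sec:res} and any linear form $s\colon L_1\to F$ with kernel $F$, it is the Pfister form similar to the form $w\mapsto s(w^2)$ on $W_1$.

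For a quadratic \'etale algebra $K$, let $N_K$ and $T_K$ be its norm and trace. Let $(K,c)_F=K\oplus Kj$ be the quaternion algebra with $j^2=c$ and $jk=\overline kj$. We use two classical descent results, going back to Albert; see \cite[(2.22)]{BoI}, \cite{Tig81} and, in characteristic~$2$, \cite[Prop.~2.2]{QT}.
\begin{enumerate}
\item[(A1)] If a biquaternion division algebra contains a separable quadratic field $K$, it is isomorphic to $(K,c)_F\otimes Q$ for some $c\in F^\times$ and some quaternion algebra $Q$.
\item[(A2)] If $K_1$, $K_2$ are quadratic \'etale algebras, every $2$-torsion Brauer class split by $K_1\otimes K_2$ has the form $[(K_1,c_1)_F]+[(K_2,c_2)_F]$.
\end{enumerate}

\begin{lemm}\label{lem:twist}
The twist by $(K,c)$ preserves $\pi_3$ and adds $[(K,c)_F]$ to the Brauer class.
\end{lemm}

\begin{proof}
Choose $L$ with $L_1=K$. Then $L$ and $W_1$ lie in $A_0$, so the twist changes neither these spaces nor the squaring map on $W_1$. This proves the first assertion.

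Let $p\in K\otimes K\subset A\otimes(K,c)_F$ be the separability idempotent. It commutes with $A_0\otimes1$ and $A_1\otimes j$. Hence $a_0+a_1\mapsto(a_0\otimes1+a_1\otimes j)p$ is a homomorphism from the twist to $p\bigl(A\otimes(K,c)_F\bigr)p$. Both algebras are central simple of degree~$8$, so it is an isomorphism.
\end{proof}

Since $L$ survives a twist along $L_1$, one may twist along $L_1$ and then along $L_2$.

\begin{prop}\label{prop:three}
Three twists bring $(A,\sigma)$ to index at most~$2$.
\end{prop}

\begin{proof}
Suppose first that $A$ is a division algebra, and let $Z=F[v]$ be as in Lemma~\ref{lem:Z}. Then $LZ$ is a maximal subfield of $A$. By (A2) over $Z$, there are $b_1,b_2\in Z^\times$ such that $A_Z$ is Brauer-equivalent to $(L_1Z,b_1)_Z\otimes(L_2Z,b_2)_Z$. Twisting by $(L_1,c_1)$ and $(L_2,c_2)$ replaces $b_i$ by $c_ib_i$. Write $N_{L_1}\perp-N_{L_2}$ as the sum of a hyperbolic plane and a binary form $\psi$. The new biquaternion $Z$-algebra has Albert form
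\[
\psi\perp\langle-c_1b_1\rangle N_{L_1}\perp\langle c_2b_2\rangle N_{L_2}.
\]
Let $\gamma$ be a nonzero value of $\psi$. Since $[Z:F]=2$, there is a nontrivial relation
\[
\lambda_0\gamma-\lambda_1b_1+\lambda_2b_2=0\qquad\text{with $\lambda_0\in\{0,1\}$ and $\lambda_1,\lambda_2\in F$.}
\]
Take $c_i=\lambda_i$ if $\lambda_i\neq0$, and $c_i=1$ otherwise. The Albert form is then isotropic over $Z$. By \cite[(16.5)]{BoI}, the twisted algebra has index at most~$2$ over $Z$, and hence at most~$4$ over $F$.

Suppose now that $A$ has index~$4$. Then $\sigma$ is adjoint to a hermitian form of rank~$2$ over a biquaternion division algebra $E$. The projections $p$ and $1-p$ given by an orthogonal basis span a split quadratic algebra in $\Symd(\sigma)$, over which $A$ is free. Choose $L$ so that this algebra is $L_1$. Then $L_2\simeq pL_2$ embeds in $pAp\simeq E$. By (A1) and Lemma~\ref{lem:twist}, some twist along $L_2$ has index at most~$2$.
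\end{proof}

If two twists suffice for $(A,\sigma)$, then $A$ is Brauer-equivalent to a product of three quaternion algebras. The indecomposable division algebras of \cite{ART} and \cite{Row} therefore require three. It remains to compare algebras of index at most~$2$.

\begin{lemm}\label{lem:sameQ}
Two symplectic involutions on $M_4(Q)$ with the same $\pi_3$, where $Q$ is a quaternion algebra, are related by two twists.
\end{lemm}

\begin{proof}
Let them be adjoint to $h=\langle1,u_1,u_2,u_3\rangle$ and $h'=\langle1,u_1',u_2',u_3'\rangle$. By~\eqref{eq:ind2} and Witt cancellation, $u_1u_2u_3$ and $u_1'u_2'u_3'$ agree modulo reduced norms of $Q$.

A decomposition $h=h_1\perp h_2$ into forms of rank~$2$ gives a split quadratic algebra $K$. The twist by $(K,c)$ is adjoint to $h_1\perp\langle c\rangle h_2$: an isomorphism is obtained by multiplying the upper right block of each matrix by $c$. So one twist multiplies any two entries of $h$ by any common scalar. Multiply the second and fourth entries by $u_1u_1'$, and then the third and fourth by $u_2u_2'$. The resulting form is isometric to $h'$.
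\end{proof}

\begin{prop}\label{prop:six}
If $A$ and $A'$ have index at most~$2$ and $\pi_3(\sigma)\simeq\pi_3(\sigma')$, then $(A,\sigma)$ and $(A',\sigma')$ are related by six twists.
\end{prop}

\begin{proof}
Let $A=M_4(Q)$ and $A'=M_4(Q')$, and write $\pi_3=\langle1,-d\rangle n_Q\simeq\langle1,-d'\rangle n_{Q'}$. Then $\langle d\rangle n_Q\perp\langle-d'\rangle n_{Q'}$ is isometric to the isotropic form $n_Q\perp-n_{Q'}$. So $\langle d\rangle n_Q$ and $\langle d'\rangle n_{Q'}$ have a common nonzero value, and we may assume $d=d'$. An Albert form $q$ of $Q\otimes Q'$ then satisfies $\langle d\rangle q\simeq q$.

A standard argument now gives
\[
q\simeq\langle a_1\rangle N_{K_1}\perp\langle a_2\rangle N_{K_2}\perp\langle a_3\rangle N_{K_3}
\]
with quadratic \'etale algebras $K_i$ from which $d$ is a norm. We recall it. There is nothing to prove if $d$ is a square. Hyperbolic planes have the required shape, so we may treat only the anisotropic part. Given $u\neq0$, there is $w$ with $q(w)=dq(u)$. After applying a reflection to $w$, we may assume $b_q(u,w)\neq0$. Then $u$ and $w$ span a nonsingular plane of the required shape. By Witt cancellation, $d$ is a similarity factor of its orthogonal complement, and we continue by induction.

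Put $L=K_1\otimes K_2$. Since $q$ has trivial discriminant, it is hyperbolic over each field factor of $L$. So $L$ splits $Q\otimes Q'$, and (A2) gives
\[
[Q']=[Q]+[(K_1,c_1)_F]+[(K_2,c_2)_F]\qquad\text{for some $c_1,c_2\in F^\times$.}
\]
As $F$ is infinite, we can choose $k_i\in K_i$ of norm $d$ such that $t=T_{K_1}(k_1)+T_{K_2}(k_2)\neq0$. The element $\lambda=k_1+k_2\in L$ satisfies $N_{L/K_1}(\lambda)=tk_1$, hence $N_{L/F}(\lambda)=t^2d$. The bilinear form $\beta(x,y)=T_{L/F}(\lambda xy)$ on $L$ is not alternating, so it is diagonalizable. Its determinant is $d$ modulo squares, because the trace form of $L$ is a tensor product of two binary forms.

Equip $Q\otimes\End_FL$ with the product of the canonical involution and the involution adjoint to $\beta$. By~\eqref{eq:ind2}, its discriminant Pfister form is $\pi_3$, so Lemma~\ref{lem:sameQ} relates it to $(A,\sigma)$ by two twists. It is free over $1\otimes L$, which consists of symmetrized elements. Twisting by $(K_1,c_1)$ and $(K_2,c_2)$ gives an involution on $M_4(Q')$ with the same $\pi_3$. Two further twists lead to $(A',\sigma')$.
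\end{proof}

Theorem~\ref{th:twist} follows from Lemma~\ref{lem:twist} and Propositions~\ref{prop:three} and~\ref{prop:six}, the number of twists being at most $3+6+3$.

\section{Unitary involutions}

We return to characteristic~$2$. Let $(B,\tau)$ be an algebra of degree~$4$ with unitary involution over $F$, and let $\Srd_\tau$ be the second coefficient of the reduced characteristic polynomial on $\Sym(\tau)$. By \cite[Th.~4.1]{Tig}, its Witt class is $[1,1]+\pi_2(\tau)+\pi_4(\tau)$ for unique $2$-fold and $4$-fold Pfister forms. The role of the neighbours is played here by the discriminant algebra $\Delta(B,\tau)$ of \cite[\S10.E]{BoI}. It has degree~$6$, and its canonical involution is symplectic.

\begin{theo}
Two such algebras $(B,\tau)$ and $(B',\tau')$, whose centres may differ, have the same $\pi_2$ and $\pi_4$ if and only if $\Delta(B,\tau)$ and $\Delta(B',\tau')$ are isomorphic as algebras with involution.
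\end{theo}

\begin{proof}
Write $\Delta=\Delta(B,\tau)$, and let $\Sym(\tau)^0$ be the space of symmetric elements of reduced trace zero. It is the orthogonal of the isotropic vector $1$, so $\Srd_\tau$ is Witt-equivalent to the form it induces on $\Sym(\tau)^0/F$. Since the characteristic is~$2$, the space $\Sym(\tau)^0$ is also the Lie algebra of $\operatorname{SU}(B,\tau)$. Differentiating the canonical homomorphism from this group to the units of $\Delta$ \cite[\S15.D]{BoI} gives an $F$-linear map $\delta\colon\Sym(\tau)^0\to\Delta$.

Over $\Fb$, the map $\delta$ is the action of $\mathfrak{sl}_4$ on $\Lambda^2\Fb^4$, and the involution of $\Delta$ is adjoint to the exterior product. The kernel of $\delta$ consists of the scalars. Since $\operatorname{SL}_4$ preserves the Pfaffian, $\delta(x)\omega\wedge\omega=0$ for all $\omega$, so $\delta(x)$ is a symmetrized element. If $x$ has eigenvalues $x_1,\dots,x_4$, the Pfaffian polynomial of $\delta(x)$ is
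\[
(X+x_1+x_2)(X+x_1+x_3)(X+x_1+x_4).
\]
Thus $\Trp(\delta(x))=0$ and $\Srp(\delta(x))=\Srd_\tau(x)$. Both $\Sym(\tau)^0/F$ and $\ker\Trp$ have dimension~$14$, so $\delta$ induces an isometry between them.

The involution of $\Delta$ is adjoint to a hermitian form $h=\langle1,a_1,a_2\rangle$ over a quaternion algebra $Q$. Separating the diagonal and off-diagonal entries shows that the form $\Srp$ on $\ker\Trp$ is $[1,1]\perp\langle a_1,a_2,a_1a_2\rangle n_Q$. Therefore
\[
\pi_2(\tau)\simeq n_Q\qquad\text{and}\qquad\pi_4(\tau)\simeq\langle1,a_1,a_2,a_1a_2\rangle n_Q.
\]
So $\Delta$ and its involution determine the two forms. Conversely, the forms determine $Q$ and the trace form $\langle a_1,a_2,a_1a_2\rangle n_Q$ of $\langle a_1a_2\rangle h$. By Jacobson's theorem, a diagonal hermitian form over $Q$ with entries in $F$ is determined by its trace form. Hence they determine the involution adjoint to $h$.
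\end{proof}

\end{document}
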